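# A Constant Bound on the Approximate Price of Stability of Undirected Multicast Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a multicast game, $n$ players connect their sources to a common root of an undirected graph and share the cost of each edge equally. The best published upper bound on the price of stability of these games is $O(\log\log n)$, and no bound independent of $n$ was known even for equilibria relaxed by an arbitrarily large constant factor. We prove that, for any $\alpha>3$, every undirected multicast game has an $\alpha$-approximate pure Nash equilibrium costing at most a constant times the optimum. As a consequence, the $\alpha$-approximate price of stability is $1+O(1/\alpha)$ for $\alpha\ge4$, uniformly in $n$. The equilibrium minimizes a version of Rosenthal's potential in which all edges outside a cheap backbone are overpriced by the factor $\alpha$. Some distortion of the potential is necessary: we construct games in which every minimizer of Rosenthal's potential, or of any small perturbation of it, costs $\Omega(\log\log n)$ times the optimum. For Rosenthal's potential this is tight.

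## 1 Introduction

The price of stability compares the best equilibrium of a game with a social optimum. The best equilibrium has no handy description, so upper bounds are usually proved for a substitute: a minimizer of Rosenthal's potential [18] or, for approximate equilibria, of an approximate potential [7, 9]. Bilò [3] cast this approach in a primal-dual framework for congestion games. He identified the lack of a description of the best approximate equilibrium as the obstacle to tight bounds.

One application in [3] is to games with fair cost sharing, where the framework recovers the harmonic bound $H(n)$ of Anshelevich et al. [2]. In directed networks this bound is tight. Approximation helps little there: after a rescaling, the example of [2] forces every $\alpha$-approximate equilibrium to cost $\Omega(\log n/\alpha)$ times the optimum.

For undirected networks, the question of whether a constant bound holds has been studied since [2]. The case of a common root, known as *multicast*, is described in [11] as the main open problem of the area. We answer its approximate version.

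**Our Contribution.** In an $\alpha$-approximate equilibrium, no player can reduce her cost by a factor larger than $\alpha$ (so $\alpha=1+\epsilon$ in the notation of [3]). We prove the following results for undirected multicast games.

- For any $\alpha>3$, the $\alpha$-approximate price of stability is bounded by a constant depending only on $\alpha$ (Theorem 1).
- For $\alpha\ge4$, it is $1+O(1/\alpha)$ (Theorem 2). Thus some network within $1+\zeta$ of the optimum is an $O(1/\zeta)$-approximate equilibrium, for any $0<\zeta\le1$. An exactly optimal network may need the factor $H(n)$ [1].
- Minimizers of Rosenthal's potential, and of its small perturbations, may cost $\Omega(\log\log n)$ times the optimum (Theorem 3).

| Measure | Previous bounds | This paper |
|---|---|---|
| $\alpha$-PoS, constant $\alpha>3$ | $O(\log\log n)$ [17] | $O(1)$ |
| $\alpha$-PoS, large $\alpha$ | $1$ if $\alpha\ge H(n)$ [1] | $1+O(1/\alpha)$ if $\alpha\ge4$ |
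| Worst ratio of a potential minimizer | $\Omega(\sqrt{\log\log n})$ [14], $O(\log\log n)$ [17] | $\Theta(\log\log n)$ |

*Figure 1. Bounds for undirected multicast games.*

We do not determine the price of stability for $1\le\alpha\le3$, and Theorem 3 shows that our method cannot reach $\alpha$ close to $1$. The upper bounds are existence results, and their constants are large and not optimized.

**Related Works.** For broadcast games, in which every vertex hosts a player, the exact price of stability was bounded by $O(\log\log n)$ by Fiat et al. [10], by $O(\log\log\log n)$ by Lee and Ligett [15], and by a constant by Bilò, Flammini and Moscardelli [5]. Freeman, Haney and Panigrahi [11] extend the constant bound to quasi-bipartite graphs, by enlarging the optimal tree with a cheap set of edges.

For general multicast games, Li [16] proves $O(\log n/\log\log n)$, and Bilò et al. [4] give a lower bound of $1.862$. Recently, Mamageishvili [17] showed that every minimizer of Rosenthal's potential costs at most $2\ln H(n)+13$ times the optimum. Kawase and Makino [14] show that such minimizers can have ratio $\Omega(\sqrt{\log\log n})$, already in broadcast games. Approximate equilibria are studied by Albers and Lenzner [1]. For unweighted games with polynomial latencies, also considered in [3], the exact price of stability was determined by Christodoulou and Gairing [8].

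We borrow several ideas. Lemma 2 is the random rerouting argument of [17], and the decomposition in Subsection 4.1 is that of Borchers and Du [6]. Inequality (7) is a form of the homogeneity property used in [5, 15]. Lemma 3 is inspired by the theorems of Jones [13] and Schul [19] that curves are flat at most locations and scales. Our lower bound is in the spirit of those for online Steiner trees [12].

**Paper Organization.** Section 2 contains the definitions and Section 3 constructs the backbone. Section 4 proves the upper bounds and Section 5 the lower bound. Two auxiliary lemmas are proved in the Appendix.

## 2 Definitions

An *undirected multicast game* $\mathcal G$ consists of a connected undirected graph $G=(V,E)$, possibly with parallel edges, costs $c_e>0$, a root $r$, and $n$ players, each with a source in $V$. Several players may have the same source, so edges of cost zero can be contracted. The set $T$ of *terminals* consists of the sources and $r$.

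A strategy is a path from the player's source to $r$. In a profile $S$, the *load* $n_e(S)$ is the number of players using $e$, and each of them pays $c_e/n_e(S)$ for it. The social cost $c(S)$ is the total cost of the used edges. Its minimum, $\mathrm{OPT}$, is the cost of a minimum Steiner tree $T^*$ for $T$. We assume $\mathrm{OPT}>0$.

A profile is an *$\alpha$-approximate pure Nash equilibrium* ($\alpha$-PNE) if each player pays at most $\alpha$ times what she would pay after any unilateral deviation. We let $\alpha\text{-PoS}(\mathcal G)$ be the minimum of $c(S)/\mathrm{OPT}$ over all $\alpha$-PNE $S$.

We write $d$ for the distance in $G$, $d_W$ for the distance using only the edges in $W\subseteq E$, and $c(W)$ for the cost of $W$. A *scale* is a number $2^i$ with $i\in\mathbb Z$. Subscripts in $O(\cdot)$ list the parameters on which the hidden constant depends.

Let $H(k)=\sum_{j=1}^k1/j$ and $H(0)=0$. The function $H$ is increasing and subadditive, and $H(k)/k$ is non-increasing. For integers $k,b\ge1$ and $x\ge0$,
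$$\ln k\le H(k)\le1+\ln k,\qquad H(bk)\le H(k)+\ln b,\qquad H(x)\le H(k)+\frac{x-k}{k+1}.\tag{1}$$
We often reroute players along walks. Erasing loops turns walks into paths without increasing any load.

## 3 The Backbone Technique

An *$\alpha$-potential* is a function $\Psi(S)=\sum_e\sum_{k=1}^{n_e(S)}\psi_e(k)$ with $c_e/k\le\psi_e(k)\le\alpha c_e/k$. It is Rosenthal's potential for the game with cost shares $\psi_e$. A minimizer is an exact equilibrium of that game, and hence an $\alpha$-PNE of $\mathcal G$.

Given a set of edges $W\supseteq T^*$, the *backbone*, set $p_e=c_e$ for $e\in W$ and $p_e=\alpha c_e$ otherwise. We use the $\alpha$-potential
$$\Phi_W(S)=\sum_{e\in E}p_eH(n_e(S)).$$
The next two lemmas are proved in the Appendix.

**Lemma 1.** *There is a minimizer of $\Phi_W$ whose used edges form a tree.*

**Lemma 2.** *In any minimizer of $\Phi_W$, the used edges of load at most $K$ have total cost $O_K(\mathrm{OPT})$.*

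The following informal argument explains the number $3$. Suppose two large groups reach a junction along paths outside $W$, of length $\lambda_1$ for the larger group and $\lambda_2$ for the smaller one. Suppose also that $W$ joins their sources by a path of length at most $s=\lambda_1+\lambda_2$. The smaller group could cross over in $W$ and follow the larger one, so minimality gives roughly $\alpha\lambda_2\le s$. The larger group could cross over too, which gives $\alpha\lambda_1\le s+\alpha\lambda_2$. Together these imply $\alpha\le3$.

We would therefore like $W$ to preserve distances between terminals. No cheap subgraph can do so everywhere, but the exceptions can be confined to a set that is small even when summed over all scales.

Let $\eta\le1/2$ be a power of $2$. A terminal $t$ is *$R$-flat* in $W$ if
$$d_W(u,v)\le d(u,v)+\eta R\quad\text{for all }u,v\in T\text{ with }d(t,u)\le R\text{ and }d(t,v)\le R.$$

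**Lemma 3.** *There are a backbone $W$ and sets $X_R\subseteq T$, one for each scale $R$, such that*
$$c(W)+\sum_RR\,|X_R|=O_\eta(\mathrm{OPT})$$
*and every terminal that is not $R$-flat in $W$ is within distance $\eta R$ of $X_R$.*

*Proof.* If $R<\min_ec_e$ or $R\ge\mathrm{OPT}/\eta$, all terminals are $R$-flat in $T^*$ and we set $X_R=\emptyset$. Split the finitely many other scales into $\log_2(64/\eta)$ geometric progressions of ratio $64/\eta$. Adding edges preserves flatness, so it suffices to build a backbone for each progression and take the union.

Fix a progression and process its scales in increasing order, starting from $W=T^*$. At scale $R$ put $\rho=\eta R/16$. The value of $\rho$ at the next scale is then $4R$.

Regard edges as continuous segments. We maintain a metric tree $C$ with a $1$-Lipschitz map into $(W,d_W)$, and measure $d_W$ from points of $C$ through this map. The invariant is that, when scale $R$ begins, each terminal is within $d_W$-distance $\rho$ of $C$. Initially $C=T^*$.

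*Trimming.* Root $C$ arbitrarily. Keep only the root and the points having a descendant at distance at least $\rho$. If the trimmed tree has $\ell$ leaves other than the root, the length has dropped by at least $\ell\rho$. Each terminal $t$ has a point $\pi(t)$ in the trimmed tree with $d_W(t,\pi(t))\le2\rho$. Mark the root, the leaves and the branch points. The marks cut the tree into at most $2\ell$ segments.

*Choosing $X_R$.* Let $Y$ be a maximal set of terminals that are not $R$-flat in the current $W$ and whose points $\pi(t)$ are at distance more than $6R$ in $C$ from each other and from the marks. Mark these points too, obtaining at most $2\ell+|Y|$ segments.

By maximality, $\pi(t)$ is within $6R$ of a mark for every non-flat $t$. All these points can therefore be covered by $O((\ell+|Y|+1)/\eta)$ intervals of length at most $\rho$. From each interval containing such a point, put one corresponding terminal in $X_R$. Every non-flat terminal is then within $5\rho\le\eta R$ of $X_R$.

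*Shortening.* For $t\in Y$, let $U_t$ be the open segment of $C$ of length $6R$ centered at $\pi(t)$. These segments have disjoint closures and contain no branch point. Say that $t$ has type 1 if some terminal $u_t$ has $d(t,u_t)\le R$ and $\pi(u_t)\notin U_t$, and type 2 otherwise.

Suppose that at least half of $Y$ has type 2. For each such $t$, take $u,v$ witnessing that $t$ is not flat. Both $\pi(u)$ and $\pi(v)$ lie in $U_t$, and the segment between them has length at least $d_W(u,v)-4\rho>d(u,v)+12\rho$. Add a shortest $u$–$v$ path to $W$. Replace that segment of $C$ by one of length at most $d(u,v)+4\rho$, mapped through the new path. In total $C$ loses length at least $4\rho|Y|$.

Otherwise, at least half of $Y$ has type 1. On these terminals draw an arrow from $t$ to $t'$ when $\pi(u_t)\in U_{t'}$. A digraph of out-degree at most one is $3$-colorable, so there is a set $I$ of at least $|Y|/6$ of them spanning no arrow. Modify $C$ as follows.

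1. For each $t\in I$, delete the two open halves of $U_t$. This leaves the isolated points $\pi(t)$ and $|I|+1$ other components.
2. For each $t\in I$, add a shortest $t$–$u_t$ path to $W$ and join $\pi(t)$ to $\pi(u_t)$ by a segment of length at most $R+4\rho\le2R$. Each $\pi(u_t)$ lies in one of the other components, so we get a forest with $|I|+1$ components.
3. Restore $|I|$ of the deleted halves so as to obtain a tree.

Here $C$ loses length at least $(3R-2R)|I|\ge\rho|Y|$.

In both cases $c(W)$ grows by at most $2R|Y|$. Every terminal is within $d_W$-distance $3R+2\rho\le4R$ of the new tree, which restores the invariant.

The initial length of $C$ is $\mathrm{OPT}$, so $\sum\rho(\ell+|Y|)\le\mathrm{OPT}$ over the progression. Moreover, $\sum R\le2\,\mathrm{OPT}/\eta$. Since $R=16\rho/\eta$, the claim follows. ∎

## 4 Application to Multicast Games

Fix $\alpha>3$. We use an integer $q\ge1$, the number $b=2^q$, and a power of two $\eta\le1/2$ with $\eta\ln b\le1$. They will be chosen at the end, first $q$ and then $\eta$, depending only on $\alpha$.

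Let $W$ and $X_R$ be given by Lemma 3. Let $N$ be a minimizer of $\Phi_W$ that is a tree, and write $n_e=n_e(N)$. We cut $N$ into pieces with a bounded number of branches and bound their costs separately.

### 4.1 Decomposing the Equilibrium

We may assume that some player has source $r$, since she uses no edge. Root $N$ at $r$ and attach one leaf per player to her source by an empty path. Suppress nodes with one child, and split nodes with more than two children using empty paths. This gives a full binary tree. Its *nodes* are located at vertices of $G$, and its *arcs* are possibly empty paths that partition the edges of $N$. The length of an arc is its cost.

Every node counts as being below itself. Let $k_v$ be the number of players below $v$. It is the load on the arc from $v$ to its parent.

Let $t_v$ be a terminal nearest to $v$, and put $h_v=d(v,t_v)$. From each internal node, step to the right child and then to left children until a leaf is reached. These paths are arc-disjoint, so $\sum_vh_v\le c(N)$. Choose a residue modulo $q$ such that the nodes with depth in that residue class contribute at most $c(N)/q$ to this sum. Call these nodes, the root and the leaves *cut nodes*.

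A *piece* $Q$ is the subtree extending from an internal cut node, its *top*, down to the next cut nodes, its *entries*. It has at most $b$ entries. Each cut node other than the root is an entry of exactly one piece.

We ignore pieces with $c(Q)=0$. For the others, let $h(Q)$ be the sum of $h_a$ over the entries, and let $R_Q$ be the smallest scale that is at least $c(Q)+h(Q)$. Then
$$\sum_Qh(Q)\le\frac{c(N)}q,\qquad\sum_QR_Q\le4c(N).\tag{2}$$
The terminals $t_a$ of the entries of $Q$ are pairwise within distance $R_Q$.

The *weight* of an entry is $w_a=\max\{H(k_a),1/\eta\}$. Within a piece, the weight $w_v$ of a node is the largest weight of an entry below it, and its *class* is $\lfloor\log_2w_v\rfloor$. An arc has the weight and class of its lower end.

An arc is *light* if its weight is $1/\eta$. A light arc has load at most $be^{1/\eta}$. On any other arc, $H(n_e)$ is at least the weight.

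We distinguish three kinds of pieces.

- $Q$ is *cheap* if its edges that lie in $W$ or on light arcs cost more than $\eta R_Q$.
- $Q$ is *flat* if it is not cheap and $t_a$ is $R_Q$-flat for some entry $a$.
- $Q$ is *rough* otherwise.

Since $c(Q)\le R_Q$, the cheap pieces cost at most $1/\eta$ times the total cost of $W$ and the light arcs. By Lemmas 2 and 3, this is $O_{b,\eta}(\mathrm{OPT})$.

### 4.2 Bounding the Cost of Flat Pieces

Fix a flat piece $Q$ and let $R=R_Q$. Extend it by attaching to each entry $a$ a *tether*, of length $h_a$ and weight $w_a$, ending in a copy of $t_a$. Let $\delta$ be the distance in the extended tree. By flatness, $d_W(t_a,t_{a'})\le\delta(t_a,t_{a'})+\eta R$ for all entries $a,a'$.

We consider reroutings of the players below one node $v$ of $Q$. They keep their paths up to their entries, take a detour, return to a node of $Q$, and follow $N$ from there. A *group of weight $w$* is a set of these players coming from entries of weight at most $w$, where $w\le w_v$. We account for a rerouting by four rules.

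- **(A)** Emptying an arc of length $\ell$ and weight $w$ contributes $-\alpha\ell w$.
- **(B)** Sending a group of weight $w$ along arcs and tethers of total length $\ell$ contributes $\alpha\ell w$.
- **(C)** Sending it from $t_a$ to $t_{a'}$ along a shortest path in $W$ contributes $\delta(t_a,t_{a'})w$.
- **(D)** Sending the players along arcs of weight at least $w_v$ that they did not use before contributes $0$.

Each rerouting below consists of $O(b)$ such steps. We claim that the change in $\Phi_W$ is at most the sum of the contributions plus $\xi w_v$, for a fixed $\xi=O_{\alpha,b}(\eta R)$.

Rule (A) overstates the saving only on edges in $W$ or on light arcs, and these cost at most $\eta R$. A group of weight $w$ and size $k$ has $H(k)\le w+\ln b\le(1+\eta\ln b)w$, and all $\delta$-distances are at most $R$. By subadditivity, this justifies (B) and (C).

In (D), the light arcs have total length at most $\eta R$. Any other arc involved has below it an entry that is not rerouted and has at least as many players as each rerouted entry. Its load thus grows by a factor of at most $b$, and $H$ grows by at most $\ln b\le(\eta\ln b)w_v$. This proves the claim.

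Since $N$ is a minimizer, the contributions of every such rerouting sum to at least $-\xi w_v$.

We now define for each node $v$ a *foot* $f(v)$, which is the end of a tether below $v$, and a number $g(v)$. For an entry, $f(a)=t_a$ and $g(a)=0$. Let $v$ have children $v_1,v_2$ with weights $w_1\ge w_2$, and put $\lambda_i=\delta(f(v_i),v)$.

- If $\lambda_2\ge\lambda_1/2$, set $f(v)=f(v_1)$ and $g(v)=g(v_1)+g(v_2)+w_2(\lambda_1+\lambda_2)$.
- Otherwise, set $f(v)=f(v_2)$ and $g(v)=g(v_1)+g(v_2)+w_1(\lambda_1+\lambda_2)$.

Let $M(v)$ be the sum of length times weight over the arcs and tethers in the subtree rooted at $v$. Define
$$\kappa(v)=\delta(f(v),v),\qquad\lambda(v)=\delta(f(v),\mathrm{parent}(v)),\qquad\tau(v)=\sum_{\text{entries }a\text{ below }v}h_a\frac{w_a}{w_v},$$
where $\lambda(v)$ is defined only if $v$ is not the top.

**Lemma 4.** *For any node $v$ of $Q$:*

1. *$g(v)/3\le M(v)-w_v\kappa(v)\le g(v)$;*
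2. *some entry $a$ below $v$ has $w_a=w_v$ and $\delta(t_a,f(v))\le g(v)/w_v$;*
3. *$g(v)/w_v=O_\alpha(\tau(v)+\xi)$.*

*Proof.* The first two claims hold at entries, and we proceed by induction. The quantity $M(v)-w_v\kappa(v)$ exceeds the sum of its values at the children by $w_2\lambda_2$ in the first case of the definition, and by $w_1(\lambda_1-\lambda_2)+w_2\lambda_2$ in the second. In each case this increment lies between $1/3$ and $1$ times the increment of $g$. This gives the first claim.

For the second claim, take the entry provided for $v_1$. If the foot changes, it moves by $\lambda_1+\lambda_2$, and $g$ grows by at least $w_1(\lambda_1+\lambda_2)$.

For the third claim, *gather* the players below $v$ at $f(v)$ as follows. They first descend their tethers. Then, at each internal node below $v$ from the bottom up, those at the discarded foot walk in $W$ to the retained foot. This empties the arcs of the subtree and contributes
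$$\alpha w_v\tau(v)+g(v)-\alpha\bigl(M(v)-w_v\tau(v)\bigr).\tag{3}$$
Let them now climb from $f(v)$ to $v$, which contributes $\alpha w_v\kappa(v)$. Minimality and the first claim give $(\alpha/3-1)g(v)\le(2\alpha\tau(v)+\xi)w_v$. ∎

**Lemma 5.** *Let $u,v$ be nodes of $Q$, neither below the other, with $w_u\le w_v\le w_{\mathrm{parent}(u)}$. Let $D$ be the $\delta$-distance between their parents. Then*
$$\lambda(u)+\lambda(v)=O_\alpha\bigl(D+\tau(u)+\tau(v)+\xi\bigr).$$

*Proof.* Put $\Delta=\tau(u)+\tau(v)+\xi$ and $s=\lambda(u)+\lambda(v)+D$, so that $\delta(f(u),f(v))\le s$. For $x\in\{u,v\}$, gather the players below $x$ and also empty the arc above $x$. By (3) and Lemma 4, this contributes at most $w_x(-\alpha\lambda(x)+O_\alpha(\Delta))$.

First reroute the players below $u$. Let $a$ be the entry below $v$ given by Lemma 4, and note that $h_a\le\tau(v)$. After gathering, the players walk in $W$ to $t_a$, climb its tether, and follow $N$. Rule (D) applies until they meet their old path. Therefore
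$$\alpha\lambda(u)\le s+O_\alpha(\Delta).$$

Alternatively, reroute the players below $v$. After gathering, they walk in $W$ to $f(u)$, climb to the parent of $u$, and follow $N$. Rule (D) applies because $w_{\mathrm{parent}(u)}\ge w_v$. Therefore
$$\alpha\lambda(v)\le s+\alpha\lambda(u)+O_\alpha(\Delta).$$

Adding twice the first inequality to the second yields $(\alpha-3)(\lambda(u)+\lambda(v))\le3D+O_\alpha(\Delta)$. ∎

Lemma 5 applies in particular to any two siblings. In the next lemma it is essential that the coefficient of $h(Q)$ does not depend on $b$.

**Lemma 6.** *Any flat piece satisfies $c(Q)=O_\alpha(h(Q))+O_{\alpha,b}(\eta R_Q)$.*

*Proof.* Call a node a *head* if it is the top or its class is smaller than that of its parent. The heads on the path from an entry $a$ to the top have distinct classes. The ratios $w_a/w_u$ over these heads $u$ thus sum to at most $1+1+\frac12+\frac14+\dots=3$. Hence
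$$\sum_{\text{heads }u}\tau(u)\le3h(Q).\tag{4}$$

Fix a head $u$ that is not an entry. The nodes below $u$ in its class form a subtree $K$, of total length $\ell(K)$. Let $v_1,\dots,v_m$ be the heads whose parents lie in $K$, ordered so that their parents appear in depth-first order. Put $\Delta=\tau(u)+\sum_i\tau(v_i)+\xi$.

Every node $x$ of $K$ has $\tau(x)\le2\tau(u)$. Applying Lemma 5 to siblings, we get $\lambda(x)=O_\alpha(\Delta)$ for every child $x$ of a node of $K$. In particular $\kappa(u)=O_\alpha(\Delta)$. The arcs of $K$ have weight at least $w_u/2$, so Lemma 4 gives
$$\ell(K)\le\frac{2M(u)}{w_u}\le2\kappa(u)+\frac{2g(u)}{w_u}=O_\alpha(\Delta).$$

If $m=1$, we already know that $\lambda(v_1)=O_\alpha(\Delta)$. If $m\ge2$, apply Lemma 5 to each pair $v_i,v_{i+1}$. This is allowed because neither is below the other and both parents have a larger class than both nodes. The distances between consecutive parents sum to at most $2\ell(K)$. In all cases,
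$$\ell(K)+\sum_i\lambda(v_i)=O_\alpha(\Delta+b\xi).$$

Every arc of $Q$ either lies in one of the subtrees $K$ or joins a head $v$ to its parent, in which case it has length at most $\lambda(v)$. Summing over the fewer than $2b$ heads and using (4) proves the claim. ∎

### 4.3 Bounding the Cost of Rough Pieces

The entries of rough pieces of scale $R$ are concentrated around $X_R$. If there are many such pieces, the players of one can therefore be handed over to others. These reroutings change loads all the way to the root. To control that effect, define for every node
$$y(v)=\sum_{e\text{ on the path of }N\text{ from }v\text{ to }r}\frac{p_e}{n_e+1}.$$

Let $A$ be a set of non-root nodes, each with a target node $z_a$. Let every player walk up the binary tree, except that whenever she is at some $a\in A$ she *jumps* to $z_a$ along a shortest path in $G$.

**Lemma 7.** *Suppose that all these walks reach the root. Let $m_a$ players jump at $a$, and let $F$ be the set of edges of $N$ on arcs that are no longer climbed. Then*
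$$\frac12\sum_{e\in F}c_eH(n_e)\le\sum_{a\in A}\Bigl(\alpha\,d(a,z_a)H(m_a)+m_a\bigl(y(z_a)-y(a)\bigr)\Bigr).\tag{5}$$

*Proof.* Let $x_e$ count the traversals of an edge $e$ of $N$ outside jumps. Telescoping $y$ along each walk gives
$$\sum_{e\in N}p_e\frac{x_e-n_e}{n_e+1}=\sum_{a\in A}m_a\bigl(y(z_a)-y(a)\bigr).\tag{6}$$
By minimality and subadditivity,
$$0\le\sum_{e\in N}p_e\bigl(H(x_e)-H(n_e)\bigr)+\sum_{a\in A}\alpha\,d(a,z_a)H(m_a).$$
Apply the last inequality in (1) to each edge. When $x_e=0$, it has slack $H(n_e)-n_e/(n_e+1)\ge H(n_e)/2$. Now use (6) and $p_e\ge c_e$. ∎

For any two entries $a,z$, this implies
$$y(z)-y(a)\le\alpha\,d(a,z)\,\frac{H(k_z)}{k_z}.\tag{7}$$
Indeed, if $y(z)>y(a)$, then $a$ is not below $z$, and we can apply (5) to the single jump from $z$ to $a$.

**Lemma 8.** *The total cost of the rough pieces is at most*
$$2\sum_RR\,|X_R|+O_\alpha\Bigl(\sum_Qh(Q)\Bigr)+O_{\alpha,b}\Bigl(\eta\sum_QR_Q\Bigr).$$

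*Proof.* Order all entries by increasing class, then by decreasing $y$, then by decreasing depth, breaking remaining ties arbitrarily. Every entry precedes the entries that are its proper ancestors.

Assign each entry $a$ of a rough piece of scale $R$ to a terminal $x\in X_R$ with $d(t_a,x)\le\eta R$. For each pair $(R,x)$, form two sorted lists of the assigned entries, one for even classes and one for odd classes. Call a piece *exceptional* if one of its entries is last in a list. The exceptional pieces cost at most $2\sum_RR|X_R|$ in total.

Let $Q$ be any other rough piece. For each entry $a$ of $Q$, let $z_a$ be its successor in its list. Then
$$d(a,z_a)\le h_a+h_{z_a}+2\eta R_Q.\tag{8}$$

Fix a class $j$ and apply Lemma 7 to the set $A$ of entries of $Q$ of class at most $j$. Both climbing and jumping advance in our order, so all walks reach the root. Targets are cut nodes, so nobody lands in the interior of $Q$. Hence no arc of $Q$ of class $j$ is climbed any more.

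Let $a\in A$ have class $i$. Each player jumping at $a$ made her first jump at an entry of $Q$ that lies on her original path and has class at most $i$. Since $\ln b\le1/\eta<2^{i+1}$, it follows that
$$H(m_a)<2^{i+1}+\ln b\le2^{i+2}.$$

If $z_a$ has class $i$, then $y(z_a)\le y(a)$. Otherwise its class is at least $i+2$, so $H(k_{z_a})\ge2^{i+2}$ and $k_{z_a}>m_a$. In that case (7) and the monotonicity of $H(k)/k$ give
$$m_a\bigl(y(z_a)-y(a)\bigr)\le\alpha\,d(a,z_a)H(m_a).$$
In both cases the term of $a$ in (5) is at most $8\alpha2^id(a,z_a)$.

Let $\ell_j$ be the total length of the non-light arcs of $Q$ of class $j$. On these arcs $H(n_e)\ge2^j$, so
$$\ell_j\le16\alpha\sum_{a:\ \mathrm{class}(a)\le j}2^{\mathrm{class}(a)-j}\,d(a,z_a).$$
Summing over $j$, and recalling that $Q$ is not cheap, gives
$$c(Q)\le\eta R_Q+32\alpha\sum_ad(a,z_a).$$
Finally, substitute (8) and sum over the pieces. Each entry is the successor of at most one other entry, so the terms $h_{z_a}$ add up to at most $\sum_Qh(Q)$. ∎

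### 4.4 Bounding the Approximate Price of Stability

**Theorem 1.** *For any $\alpha>3$ there is a constant $C(\alpha)$ such that $\alpha\text{-PoS}(\mathcal G)\le C(\alpha)$ for every undirected multicast game $\mathcal G$.*

*Proof.* The profile $N$ is an $\alpha$-PNE. Adding the bounds for cheap, flat and rough pieces, and using (2) and Lemma 3, we obtain
$$c(N)\le\Bigl(\frac{C_1(\alpha)}q+C_2(\alpha,b)\,\eta\Bigr)c(N)+C_3(b,\eta)\,\mathrm{OPT}$$
for suitable constants $C_1,C_2,C_3$. Choose $q\ge4C_1(\alpha)$, which fixes $b$. Then choose $\eta$ so small that $C_2(\alpha,b)\eta\le1/4$ and $\eta\ln b\le1$. This gives $c(N)\le2C_3(b,\eta)\,\mathrm{OPT}$. ∎

**Theorem 2.** *There is an absolute constant $C_0$ such that, for any $\alpha\ge4$ and any undirected multicast game $\mathcal G$, we have $\alpha\text{-PoS}(\mathcal G)\le1+C_0/\alpha$.*

*Proof.* Multiply the costs of the edges of $T^*$ by $4/\alpha$. By Theorem 1, the new game has a $4$-PNE $S$ of new cost at most $C(4)(4/\alpha)\mathrm{OPT}$. Each old edge cost is between $1$ and $\alpha/4$ times the new one, so $S$ is an $\alpha$-PNE of $\mathcal G$. In $\mathcal G$, its edges inside $T^*$ cost at most $\mathrm{OPT}$, and the others cost at most $4C(4)\mathrm{OPT}/\alpha$. ∎

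## 5 Lower Bounds for Potential Minimizers

**Theorem 3.** *There are a constant $\alpha_0>1$ and undirected multicast games with arbitrarily many players in which every minimizer of every $\alpha_0$-potential costs $\Omega(\log\log n)\cdot\mathrm{OPT}$.*

The terminals will lie on a line of cost $1$ and be divided into $L$ levels. Each terminal has a route to the earlier levels that beats every alternative by a constant factor. Because this factor does not shrink with $L$, doubly exponentially many players suffice to force almost all of the routes.

### 5.1 The Instance

Set
$$\theta=\tfrac49,\qquad\mu=\theta(1-\theta)=\tfrac{20}{81},\qquad\nu=(1-\theta)^2=\tfrac{25}{81},\qquad\gamma=10^{-4},\qquad\beta=\gamma/6.$$

Start with the points $0$ and $1$ of the real line. At level $i=1,\dots,L$, insert a point $x$ in every current gap. If the gap has width $s_x$, place $x$ at distance $\theta s_x$ from its left end when $i$ is odd, and from its right end when $i$ is even. That end is the *parent* of $x$. Also create a new vertex $\hat x$, the *anchor* of $x$, positioned at distance $\gamma s_x$ from the parent in the direction of $x$.

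The children of $x$ on the side of its parent, called *near*, have widths $\theta\mu^ks_x$. Those on the other side, called *far*, have widths $\nu\mu^ks_x$. Here $k=0,1,\dots$ until the levels run out. *Block* $j$ consists of the children with $k\in\{3j,3j+1,3j+2\}$.

The *route* $P_x$ is a path of new edges that starts at $x$, visits the anchors of its children, and ends at $\hat x$. It takes the blocks in decreasing order of $j$. Within a block it visits first the far children and then the near ones, each in order of increasing width.

The graph consists of the routes and of *line edges* between consecutive points. Every edge costs the distance between the positions of its ends. Finally, $0$, $1$ and the anchors of their children are identified to form the root $r$. The players will be placed at the inserted points, so $\mathrm{OPT}\le1$.

The part of $P_x$ up to the end of block $j$, even with a return to the position of $x$ added, costs at most
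$$\frac{2\gamma(\theta+\nu)\mu^{3j}s_x}{1-\mu^3}\le2\gamma\mu^{3j}s_x.\tag{9}$$
Starting from the position of $x$, block $0$ and the last edge cost at most $(2\gamma\nu+\theta-\gamma)s_x$. Hence
$$c(P_x)\le\bigl(\theta-\gamma(1-2\nu-2\mu^3)\bigr)s_x\le(\theta-\gamma/3)s_x.\tag{10}$$
The last edge of $P_x$ costs at least $(\theta-2\gamma)s_x\ge0.4s_x$. The routes of each level therefore have total cost between $0.4$ and $1$.

For a point $x$ of level $i$, call a vertex *old* if it is $r$ or lies on a route of level less than $i$.

**Lemma 9.** *Let $Z$ be a path from $x$ to $r$, truncated at its first old vertex. Then $c(Z\setminus P_x)\ge(1+\beta)\,c(P_x\setminus Z)$.*

*Proof.* The path $Z$ uses only line edges inside the gap of $x$ and routes of points inside that gap. We view it before the identification forming $r$, so that its end has a position.

Suppose $Z$ does not end at $\hat x$. Then it ends at an end of the gap, or at the anchor of a child of such an end that lies in the gap and differs from $x$. The other children of the parent of $x$ in this gap have width at most $\mu s_x$. Thus
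$$c(Z)\ge\min\{\theta-\gamma\mu,\ 1-\theta-\gamma\}\,s_x\ge(\theta-\gamma/4)s_x\ge(1+\beta)c(P_x)$$
by (10). Subtracting $c(Z\cap P_x)$ gives the claim.

Suppose $Z$ ends at $\hat x$ and $Z\ne P_x$. The longest common final part of the two paths begins at the anchor of a child $x'$ of $x$, and $Z$ reaches this anchor through the last edge of $P_{x'}$. If $x'$ is in block $j$, that edge costs at least $0.4\nu\mu^{3j+2}s_x>0.007\mu^{3j}s_x$. By (9), $c(P_x\setminus Z)\le0.0002\mu^{3j}s_x$. ∎

### 5.2 Proof of Theorem 3

Let $\alpha_0=1+\beta/2$, $\Gamma=100/\beta$, $L\ge2$ and $\omega_i=\Gamma^{2L-i}$. Place $\lceil e^{\omega_i}\rceil$ players at each point of level $i$, so that $\log\log n=O(L)$. The graph has at most $m=3\cdot2^L$ edges, and $m\le\omega_i/\Gamma$ for all $i\le L$.

The routes form a tree rooted at $r$. Let $S^0$ be the profile using this tree. It leaves the line edges empty, and $H(n_e(S^0))\le\omega_i+m$ on routes of level $i$.

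Let $S$ minimize an $\alpha_0$-potential $\Psi$. For each point $x$, let $Z_x$ be the path chosen most often by the players of $x$ in $S$, truncated at its first old vertex. There are at most $2^m$ paths from $x$. So, if $x$ has level $i$, then $H(n_e(S))\ge\omega_i-m$ on $Z_x$. Let $\sigma_i$ be the sum of $c(P_x\setminus Z_x)$ over the points of level $i$. Then
$$\sum_ec_e\bigl(H(n_e(S^0))-H(n_e(S))\bigr)^+\le2mL+\sum_i(\omega_i+m)\sigma_i.$$

The sets $Z_x\setminus P_x$ of level $i$ are disjoint, and they consist of line edges and edges of later routes. On each of these edges, the passage from $S^0$ to $S$ raises $H(n_e)$ across the whole interval $[\omega_{i+1}+m,\ \omega_i-m]$. These intervals are disjoint for different $i$. By Lemma 9,
$$\sum_ec_e\bigl(H(n_e(S))-H(n_e(S^0))\bigr)^+\ge(1+\beta)\sum_i(\omega_i-\omega_{i+1}-2m)\sigma_i.$$

Since $(1+\beta)(1-3/\Gamma)-\alpha_0(1+1/\Gamma)\ge\beta/4$, the two estimates give
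$$0\ge\Psi(S)-\Psi(S^0)\ge\frac\beta4\sum_i\omega_i\sigma_i-4mL.$$
Thus $\sum_i\sigma_i\le16mL/(\beta\Gamma^L)\le1$. It follows that $c(S)\ge\sum_xc(P_x\cap Z_x)\ge0.4L-1$, while $\mathrm{OPT}\le1$. ∎

## 6 Appendix

### 6.1 Proof of Lemma 1

Every profile induces an integral net flow $x$ from the sources to $r$ with $|x_e|\le n_e$. Among the integral flows with these supplies that minimize $\sum_ep_eH(|x_e|)$, take one with the smallest support.

Suppose the support contains a cycle, and push $j$ units around it. The objective is concave on the interval of integers $j$ for which no edge reverses its direction. This interval contains $-1$, $0$ and $1$, and $0$ is a minimizer, so the objective is constant on it. The interval has a finite end, and there an edge leaves the support, a contradiction.

The support is therefore a tree containing the terminals. The profile using this tree has loads $|x_e|$, so it minimizes $\Phi_W$. ∎

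### 6.2 Proof of Lemma 2

We follow [17]. Let $n_e$ be the loads of the minimizer, and choose $m$ with $KH(m)/m\le1/2$. Order the players along a closed walk from $r$ that traverses each edge of $T^*$ twice. Divide them into consecutive blocks of size $m$ and a final block of smaller size.

The final block follows the walk to $r$. Every other block picks a uniformly random member, moves to her source along the walk, and follows her path. Each edge of $T^*\subseteq W$ is used by at most $2m$ players while they move along the walk. This part adds at most $H(2m)\mathrm{OPT}$ to the potential.

Let $Y_e$ be the load created by the adopted paths. It is a multiple of $m$, and $\mathbb E\,Y_e\le n_e$. By (1), $\mathbb E\,H(Y_e)\le H(n_e)$ for every edge. If $1\le n_e\le K$, then moreover
$$\mathbb E\,H(Y_e)\le\frac{KH(m)}m\le\frac12\le H(n_e)-\frac12.$$
By minimality and subadditivity, the edges with $1\le n_e\le K$ cost at most $2H(2m)\mathrm{OPT}$. ∎
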